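\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\def\k{{\boldsymbol k}} \def\q{{\boldsymbol q}} \def\x{{\boldsymbol x}}
\def\r{{\boldsymbol r}} \def\b{{\boldsymbol b}} \def\s{{\boldsymbol s}}
\def\P{{\boldsymbol P}} \def\Q{{\boldsymbol Q}} \def\K{{\boldsymbol K}}
\def\D{{\boldsymbol D}} \def\w{{\boldsymbol w}} \def\bj{{\boldsymbol j}}
\def\bka{{\boldsymbol\kappa}} \def\bde{{\boldsymbol\delta}}
\def\bnu{{\boldsymbol\nu}} \def\bpsi{{\boldsymbol\psi}}
\def\bchi{{\boldsymbol\chi}} \def\bPhi{{\boldsymbol\Phi}}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\cB{{\cal B}} \def\cL{{\cal L}} \def\cG{{\cal G}}
\def\cD{{\cal D}} \def\cK{{\cal K}} \def\cM{{\cal M}}

\begin{document}
\begin{frontmatter}

\title{Recoil and helicity effects in the interference between initial and
final state radiation in a QCD medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

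\begin{abstract}
A QCD medium changes the interference between gluons emitted before and after a
hard scattering. For arbitrary formation times this effect is known for soft,
unpolarized gluons. We derive the spectrum off an asymptotic quark that
undergoes a color singlet exchange at any point of the medium. The result is
resolved in helicity and keeps the exact dependence on the gluon momentum
fraction $z$, the quark mass, $N_c$ and the opacity. It shows that the
interference deflects gluons of opposite helicity to opposite sides of the
scattering plane. At finite $z$, the radiation off a quark of definite helicity
therefore carries momentum out of this plane even if the gluon spin is not
observed. We compute this momentum for any potential at first order in opacity,
and in closed form for multiple soft scatterings. In a thick medium and at small
deflection it is independent of the medium parameters. At large deflection it
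has the opposite sign and is dominated by a term that the soft approximation
misses.
\end{abstract}

\begin{keyword}
Perturbative QCD \sep jet quenching \sep color coherence \sep spin asymmetries
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The angular structure of a QCD jet is set by interferences between its color
charges. The simplest space-like example is a massless quark that receives a
transverse momentum $\Q$ from a virtual photon. In vacuum it emits a gluon with
momentum fraction $z$ and transverse momentum $\k$ according to
\begin{equation}
\label{vac}
\frac{dN^{\rm vac}}{dz\,d^2\k}=\frac{\alpha_sC_F}{2\pi^2}\,p(z)\,
\frac{\bde^2}{\k^2(\k-\bde)^2}\,,\qquad
p(z)=\frac{1+(1-z)^2}{z}\,,\qquad \bde=z\Q\,.
\end{equation}
Here $\delta=|\bde|=\omega\theta_{qq}$, where $\omega$ is the gluon energy and
$\theta_{qq}$ the scattering angle. Destructive interference suppresses emission
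at $|\k|\gg\delta$, which is the origin of angular ordering. The pattern does
not depend on the quark helicity, and it is symmetric under reflection in the
scattering plane.

The loss of coherence in a medium was first studied for a time-like antenna
\cite{antenna}; see \cite{antennanew} for its present status. Armesto, Ma,
Mart\'inez, Mehtar-Tani and Salgado obtained the medium modification of
Eq.~(\ref{vac}) at first order in opacity \cite{source}, and later resummed
multiple scatterings \cite{dense}. Both calculations take $z\to0$, keep the quark
on a fixed trajectory and sum over polarizations. For formation times much
longer than the medium, the same interference gives fully coherent energy loss,
which is known for soft gluons in general color channels \cite{AKP,FCEL}. The
finite $z$ spectra that we know of describe a parton without a hard deflection,
or one created in the hard process \cite{Zakharov,finitez}, or one absorbed in it
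\cite{ORV}, or they treat the target as a shock wave \cite{Marquet}.

In this work we obtain the spectrum of \cite{source,dense} without the soft
approximation, for each helicity, and with matter on both sides of the hard
vertex. The result is Eqs.~(\ref{spec}) and (\ref{kin})--(\ref{jump}). Its
derivation rests on Zakharov's treatment of the three-body problem
\cite{Zakharov}, written as evolution equations in the spirit of \cite{ODE}. We
then show that the medium breaks the reflection symmetry of Eq.~(\ref{vac}) at
fixed helicity, and we compute the effect in Eqs.~(\ref{XY}), (\ref{XY1}),
(\ref{DHO}) and (\ref{thick}). Asymmetries of this naive $T$-odd type need a
phase. In vacuum it comes from a loop \cite{Todd}, whereas here it is the
Landau-Pomeranchuk-Migdal (LPM) phase, so the asymmetry is present at order
$\alpha_s$. The medium is unpolarized and isotropic, unlike in the polarization
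mechanism of \cite{HI}. To our knowledge this effect has not been found before.

\section{Interference between initial and final state radiation at finite
momentum fraction}
\label{sec:int}

We use the time $t=x^+$ and the gauge $A^+=0$. A quark of mass $m$, energy
$E=p^+$, helicity $h=\pm1$ and zero transverse momentum arrives from the remote
past. At $t=0$ it absorbs, through the current $J^+$, a color singlet quantum
with purely transverse momentum $\Q$. This vertex multiplies each Fock component
by $e^{i\Q\cdot\x_q}$, where $\x_q$ is the position of the quark \cite{LF}. The
medium is the usual Gaussian field,
\begin{equation}
\label{noise}
g^2\langle A^{-a}(t,\x)A^{-b}(t',\x')\rangle=\frac{\delta^{ab}}{N_c}\,
\delta(t-t')\int_q e^{i\q\cdot(\x-\x')}\,,\qquad
\int_q\equiv\int d^2\q\,\gamma(t,|\q|)\,.
\end{equation}
The gluon scattering rate $\gamma\ge0$ is arbitrary, with $\int_q(1+|\q|)$
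bounded. It vanishes outside a finite time interval, which may contain $t=0$. We
work at lowest order in $\alpha_s$ for the emission and integrate over the
momentum of the final quark.

A quark-gluon pair with total transverse momentum $\P$ has relative momentum
$\bka=\k-z\P$. Its light-cone wave functions \cite{LF} and its excitation energy
are
\begin{equation}
\label{wf}
\psi_\pm(\bka)=\frac{\boldsymbol e_\pm^*\cdot\bka}{\bka^2+z^2m^2}\,,\qquad
\psi_0(\bka)=\frac{1}{\bka^2+z^2m^2}\,,\qquad
\Delta(\bka)=\frac{\bka^2+z^2m^2}{2\mu}\,,
\end{equation}
with $\boldsymbol e_\pm=(1,\pm i)/\sqrt2$ and $\mu=z(1-z)E$. The functions
$\psi_\pm$ describe a gluon of helicity $\pm$ emitted without flipping the quark,
and $\psi_0$ describes the flip. Neither the medium nor $J^+$ changes $z$ or the
helicities, so these channels do not interfere. The spectra of gluons with
helicity $\lambda=\pm h$ are
\begin{equation}
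\label{spec}
\frac{dN_{\lambda=h}}{dz\,d^2\k}=\frac{\alpha_sC_F}{2\pi^2}
\Bigl[\frac2z\,N_h(\k)+z^3m^2N_0(\k)\Bigr]\,,\qquad
\frac{dN_{\lambda=-h}}{dz\,d^2\k}=\frac{\alpha_sC_F}{2\pi^2}\,
\frac{2(1-z)^2}{z}\,N_{-h}(\k)\,.
\end{equation}
Each $N$ solves the same problem with its own $\psi$, so we drop the label.

Let $a_1(\P)$ and $a_2(\P,\bka)$ be the amplitudes of the bare quark and of the
bare pair, with the factors in Eq.~(\ref{spec}) removed. In vacuum
$i\partial_ta_2=\Delta(a_2-\psi a_1)$, up to a phase common to both. The
amplitude for a real gluon is what remains after subtracting the cloud of the
quark,
\begin{equation}
\label{ampl}
\cM=a_2-\psi\,a_1\,.
\end{equation}
Averages over the medium are diagonal in $\P$ by translation invariance. We
define
\begin{equation}
f(\P)=\langle|a_1|^2\rangle\,,\qquad
\chi(\P,\bka)=\langle\cM\,a_1^*\rangle\,,\qquad
N(\k)=\int d^2\P\,\langle|\cM(\P,\K)|^2\rangle\,,\qquad \K\equiv\k-z\P\,.
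\end{equation}
Initially $f=\delta^2(\P)$ and $\chi=N=0$. The spectrum is given by the value of
$N$ after the medium and the hard vertex.

We show below that these three functions obey a closed system. With
$c=C_F/N_c$, it reads
\begin{subequations}
\label{kin}
\begin{align}
\partial_tf&=c\,\cB f\,,\label{kinf}\\
\partial_t\chi&=-i\Delta\chi+\cL(\chi+\psi f)-c\,\psi\,\cB f\,,\label{kinchi}\\
\partial_tN&=\cB N+\int d^2\P\int_q\Bigl\{\cG\,f(\P)
+2\Re\bigl[w_1^*\,\chi(\P,\K-\q)+w_2^*\,\chi(\P,\K)\bigr]\Bigr\}\,.\label{kinN}
\end{align}
\end{subequations}
The collision operators are
\begin{align}
\cB F(\k)&=\int_q\bigl[F(\k-\q)-F(\k)\bigr]\,,\\
\cL\phi(\P,\bka)&=\int_q\Bigl[\tfrac12\phi(\P,\bka-\q)
+\tfrac12\phi\bigl(\P-\q,\bka-(1-z)\q\bigr)\nonumber\\
&\qquad\quad+(c-\tfrac12)\phi(\P-\q,\bka+z\q)-(c+\tfrac12)\phi(\P,\bka)\Bigr]\,.
\label{Lop}
\end{align}
In terms of $\psi_1=\psi(\K-\q)$, $\psi_2=\psi(\K)$ and $\psi_3=\psi(\K-z\q)$,
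the vertices are
\begin{equation}
\label{vert}
w_1=\psi_1-\tfrac12(\psi_2+\psi_3)\,,\qquad
w_2=(c-\tfrac12)(\psi_2-\psi_3)\,,\qquad
\cG=|w_1|^2+(c-\tfrac14)|\psi_2-\psi_3|^2\,.
\end{equation}
The hard vertex enters through the current $j(\bka)=\psi(\bka+\bde)-\psi(\bka)$
and the conditions
\begin{align}
f(0^+,\P)&=f(0^-,\P-\Q)\,,\nonumber\\
\chi(0^+,\P,\bka)&=\chi(0^-,\P-\Q,\bka+\bde)+j(\bka)\,f(0^+,\P)\,,\label{jump}\\
N(0^+,\k)&=N(0^-,\k)+\int d^2\P\,\Bigl\{|j(\K-\bde)|^2f(0^-,\P)
+2\Re\bigl[j^*(\K-\bde)\,\chi(0^-,\P,\K)\bigr]\Bigr\}\,.\nonumber
\end{align}
Three mechanisms appear in Eq.~(\ref{kinN}): (i) broadening of gluons that are
already present, (ii) Gunion-Bertsch emission \cite{GB} at finite $z$, with the
rate $\cG\ge0$, and (iii) interference of this emission with all the earlier
ones, which are recorded in $\chi$.

\subsection{Medium averages}
\label{subsec:aver}

For the white noise (\ref{noise}), the medium contributes to the evolution of the
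averaged density matrix the term
\begin{equation}
\label{lind}
\frac1{N_c}\int_q\sum_a\Bigl(\ell^a\rho\,\ell^{a\dagger}
-\tfrac12\{\ell^{a\dagger}\ell^a,\rho\}\Bigr)\,,\qquad
\ell^a=T_q^a\,e^{i\q\cdot\x_q}+T_g^a\,e^{i\q\cdot\x_g}\,.
\end{equation}
In the one-quark sector $T_g$ is absent, and we get Eq.~(\ref{kinf}).

Next consider $\phi=\langle a_2a_1^*\rangle=\chi+\psi f$. Color invariance makes
it proportional to the color matrix $\Upsilon$ of the emission vertex, which
obeys $(T_q^a+T_g^a)\Upsilon=\Upsilon T_q^a$. Using this relation twice,
\begin{equation}
T_q^aT_g^a\,\Upsilon=-\tfrac{N_c}2\Upsilon\,,\qquad
T_g^a\,\Upsilon\,T_q^a=\tfrac{N_c}2\Upsilon\,,\qquad
T_q^a\,\Upsilon\,T_q^a=\bigl(C_F-\tfrac{N_c}2\bigr)\Upsilon\,.
\end{equation}
A kick on the gluon shifts $\bka$ by $(1-z)\q$ and a kick on the quark shifts it
by $-z\q$. The three color factors thus give the first three terms of
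Eq.~(\ref{Lop}), and the Casimirs give the last one. Hence
$\partial_t\phi=-i\Delta\chi+\cL\phi$, which is Eq.~(\ref{kinchi}).

Finally let $n(\k)=\int d^2\P\langle|a_2(\P,\K)|^2\rangle$ count bare gluons. In
a given field the pair evolves with a product of one-particle unitary operators.
The trace over the quark removes one of them, so $n$ changes only through gluon
scattering and the emission vertex:
\begin{equation}
\label{bare}
\partial_tn=\cB n+2\int d^2\P\,\Delta\,\Im(\psi^*\chi)\,,\qquad
N=n-\int d^2\P\,\bigl[2\Re(\psi^*\chi)+|\psi|^2f\bigr]\,.
\end{equation}
The integrands are taken at $\bka=\K$, and the second relation is the square of
Eq.~(\ref{ampl}). When we differentiate it, the terms with $\Delta$ cancel:
\begin{equation}
\label{step}
\partial_tN=\cB N+\cB\!\int d^2\P\,\bigl[2\Re(\psi^*\chi)+|\psi|^2f\bigr]
-\int d^2\P\,\bigl[2\Re(\psi^*\cL\phi)-c\,|\psi|^2\cB f\bigr]\,.
\end{equation}
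Shifting $\P\to\P+\q$ wherever $\P-\q$ appears, we have
\begin{align*}
\int d^2\P\,\psi^*\cL\phi&=\int d^2\P\int_q\Bigl\{\tfrac12(\psi_2+\psi_3)^*
\phi(\P,\K-\q)+\bigl[(c-\tfrac12)\psi_3-(c+\tfrac12)\psi_2\bigr]^*
\phi(\P,\K)\Bigr\}\,,\\
\int d^2\P\,|\psi|^2\cB f&=\int d^2\P\int_q f\,\bigl(|\psi_3|^2-|\psi_2|^2\bigr)\,.
\end{align*}
The coefficients of $\chi$ in Eq.~(\ref{step}) are then $w_1^*$ and $w_2^*$. The
coefficient of $f$ is
\[
\tfrac12|\psi_1-\psi_2|^2+\tfrac12|\psi_1-\psi_3|^2
+(c-\tfrac12)|\psi_2-\psi_3|^2=\cG\,,
\]
and Eq.~(\ref{kinN}) follows. The hard vertex maps $a_1(\P)$ to $a_1(\P-\Q)$ and
$a_2(\P,\bka)$ to $a_2(\P-\Q,\bka+\bde)$. It therefore maps $\cM(\P,\bka)$ to
$\cM(\P-\Q,\bka+\bde)+j(\bka)a_1(\P-\Q)$, which gives Eq.~(\ref{jump}).

For $m>0$ the wave functions are bounded. In the norm
$\int d^2\P\sup_{\bka}|\cdot|$, the operator $\cL$ is bounded by $2\int_q1$ and
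the free evolution is an isometry. The iterative solution of Eqs.~(\ref{kin}),
which is the opacity expansion, thus converges at any opacity.

We will also use the transform
$\tilde\phi(\r,\b)=\int d^2\P\,d^2\bka\,e^{i\P\cdot\b+i\bka\cdot\r}\phi$. It turns
$-\cL$ into the three-body potential of \cite{Zakharov},
\begin{equation}
\label{V3}
V_3(\r,\b)=\tfrac12v(\r)+\tfrac12v\bigl(\b+(1-z)\r\bigr)+(c-\tfrac12)\,v(\b-z\r)\,,
\qquad v(\r)=\int_q\bigl(1-e^{i\q\cdot\r}\bigr)\,.
\end{equation}

\subsection{Dilute limit}

Take the medium in $0<t<L$, as in \cite{source}. At zeroth order $N=|j(\K)|^2$
with $\K=\k-\bde$, which gives Eq.~(\ref{vac}), and
$\chi=\delta^2(\P-\Q)\,j\,e^{-i\Delta t}$. One iteration yields
\begin{equation}
\label{N1}
N^{(1)}=\int_0^L\!dt\int_q\Bigl\{|j(\K-\q)|^2-|j(\K)|^2+\cG
+2\Re\Bigl[w_1^*j(\K-\q)\,e^{-i\Delta(\K-\q)t}
+w_2^*j(\K)\,e^{-i\Delta(\K)t}\Bigr]\Bigr\}\,.
\end{equation}
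From now on boldface $\bpsi,\bj,\w_i,\bchi$ denote the vectors whose projections
on $\boldsymbol e_\pm^*$ are the quantities with helicity $\pm$. The soft limit is
$z\to0$ at fixed $\bde$ and $\omega=zE$. There $\w_2\to0$, and $\w_1$ becomes the
Lipatov vertex $\bar{\boldsymbol L}=\bpsi(\K-\q)-\bpsi(\K)$. Summed over
helicities at $m=0$, the bracket in Eq.~(\ref{N1}) reduces to
\[
\bar{\boldsymbol L}^2+\bj^2(\K-\q)-\bj^2(\K)
+2\,\bar{\boldsymbol L}\cdot\bj(\K-\q)\cos\frac{(\K-\q)^2t}{2\omega}\,.
\]
Since $\bar{\boldsymbol L}\cdot\bpsi(\K-\q)=\K\cdot\q/[\K^2(\K-\q)^2]$, this is the
bracket in Eq.~(4) of \cite{source}. At higher orders $V_3\to v(\r)$, and
Eq.~(\ref{kinchi}) is solved by the dipole propagator used in \cite{dense}.

\subsection{Incoherent and coherent limits}
\label{subsec:limits}

Short formation times correspond to $\Delta\to\infty$ at fixed $\gamma$ and $m>0$.
At each order in opacity, the terms with $\chi$ in the equations for $N$ contain a
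time integral of a rapid phase, and they vanish by the Riemann-Lebesgue lemma.
What is left of Eq.~(\ref{kinN}) is a Boltzmann equation with the positive
sources $|j|^2f$ and $\cG f$. The probabilistic picture of \cite{source} thus
extends to any $z$ and any opacity.

For long formation times we set $\Delta=0$. Then $n$ is only broadened, and
\[
\tilde\phi=\tilde\psi(\r)\exp\Bigl[i\Q\cdot(\b-z\r)-\int dt\,V_3\Bigr]\,,
\]
which has the shock wave form \cite{Marquet}. In this limit $\bchi$ is real.

\subsection{Energy spectrum}

Let $I=\int d^2\k\,N$, $|\chi\rangle=\int d^2\P\,\chi$ and $V=V_3(\r,0)$, with the
scalar product $\int d^2\bka$. Integrating Eqs.~(\ref{kin}) gives
\begin{equation}
\label{kinI}
\partial_t|\chi\rangle=-(i\Delta+V)|\chi\rangle-V|\psi\rangle\,,\qquad
\partial_tI=2\Re\langle\psi|V|\psi+\chi\rangle\,.
\end{equation}
Call $\cK(t)$ the evolution operator of $i\Delta+V$ from $0$ to $t$, and define
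\[
u=e^{-i\bde\cdot\r}\,,\qquad \phi_{\rm in}=\psi+\chi(0^-)\,,\qquad
\langle\phi_{\rm out}|=\langle\psi|-\int_0^\infty dt\,\langle\psi|V\cK(t)\,.
\]
At the hard vertex $\chi$ becomes $u\phi_{\rm in}-\psi$, and $I$ jumps by
$I_{\rm vac}+2\Re\langle\psi|1-u|\chi(0^-)\rangle$. Afterwards $I$ gains
$I^>+2\Re\langle\psi-\phi_{\rm out}|\chi(0^+)\rangle$, where $I^>$ is the gain
for $\chi(0^+)=0$. The sum is
\begin{equation}
\label{Isum}
I-I_{\rm vac}=I_{\rm in}+I_{\rm out}
-2\Re\bigl[\langle\phi_{\rm out}|u|\phi_{\rm in}\rangle
-\langle\psi|u|\psi\rangle\bigr]\,.
\end{equation}
Here $I_{\rm in}=I(0^-)+2\Re\langle\psi|\chi(0^-)\rangle
=2\int_{-\infty}^0dt\,\Im\langle\psi|\Delta|\chi\rangle$ is the BDMPS-Z yield
\cite{BDMPS,Zakharov} of a quark absorbed at $t=0$. Since $\Delta$ and $V$ are
symmetric operators, $I_{\rm out}=I^>+2\Re\langle\phi_{\rm out}-\psi|\psi\rangle$
is the same quantity for the mirrored medium, $t\to-t$.

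Now take $m\to0$ and the harmonic approximation $v=\hat q(t)\r^2/4$. Then
$V=\hat q_z\r^2/4$, with
\begin{equation}
\label{HO}
\hat q_z=(1-z+cz^2)\,\hat q\,,\qquad \Omega^2=-\frac{i\hat q_z}{2\mu}\,.
\end{equation}
For $t<0$, the ansatz $\tilde\bpsi+\tilde\bchi=2\pi i\,(\r/\r^2)\,e^{-\Lambda\r^2/4}$
solves Eq.~(\ref{kinI}) if $\dot\Lambda=\hat q_z-i\Lambda^2/2\mu$. Thus
$\Lambda=-2i\mu\dot C/C$, where $\ddot C+\Omega^2C=0$ and $C=1$ before the medium.
The helicity sum of $2\Im\langle\psi|\Delta|\chi\rangle$ is
$-\pi\Im\Lambda/\mu=2\pi\,\partial_t\ln|C|$, in agreement with \cite{Arnold}. For
the overlap we use
$\int d^2\r\,e^{-i\bde\cdot\r}(1-e^{-\Lambda\r^2/4})/\r^2=\pi E_1(\delta^2/\Lambda)$,
where $E_n(x)=\int_1^\infty ds\,e^{-xs}/s^n$. The induced spectrum is
\begin{equation}
\label{dIdz}
\frac{dN^{\rm med}}{dz}=\frac{\alpha_sC_F}{\pi}\,p(z)
\left\{\ln|C_{\rm in}C_{\rm out}|
+\Re E_1\!\left(\frac{z^2\Q^2}{\Lambda_{\rm in}+\Lambda_{\rm out}}\right)\right\}\,.
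\end{equation}
The labels refer to the values at $t=0$ for the medium and for its mirror image.
A uniform layer of length $L$ has $C=\cos\Omega L$ and
$\Lambda=2i\mu\Omega\tan\Omega L$. For $z\to0$ and $|\Omega|L\to0$,
Eq.~(\ref{dIdz}) reduces to the fully coherent spectrum in Eq.~(3) of \cite{AKP}.
It extends that formula to all $z$ and all formation times.

\section{Helicity asymmetry of the radiation in a QCD medium}
\label{sec:hel}

Let $H=N_+-N_-$, and write $\boldsymbol u\times\boldsymbol v=u_1v_2-u_2v_1$. Using
$\sum_\lambda\lambda\,w_\lambda^*\chi_\lambda=-i\,\w\times\bchi$ in
Eq.~(\ref{kinN}), we find
\begin{equation}
\label{kinH}
\partial_tH=\cB H+2\int d^2\P\int_q
\Im\bigl[\w_1\times\bchi(\P,\K-\q)+\w_2\times\bchi(\P,\K)\bigr]\,.
\end{equation}
By Sec.~\ref{subsec:limits}, $H$ vanishes in both the incoherent and the coherent
limit. It also drops out of any sum over all helicities. Being odd under
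reflection in the scattering plane, it has zero integral, and its first moment is
normal to that plane:
\begin{equation}
\D=\int d^2\k\;\k\,H(\k)=\cD\,\bnu\,,\qquad \bnu=(-Q_2,Q_1)/|\Q|\,.
\end{equation}
According to Eq.~(\ref{spec}), $\cD$ fixes two observables:
\begin{subequations}
\label{obs}
\begin{align}
\sum_\lambda\lambda\int d^2\k\,(\k\cdot\bnu)\frac{dN_\lambda}{dz\,d^2\k}
&=\frac{\alpha_sC_F}{2\pi^2}\,p(z)\,\cD
&&\text{(unpolarized quark)}\,,\label{obsa}\\
\sum_\lambda\int d^2\k\,(\k\cdot\bnu)\frac{dN_\lambda}{dz\,d^2\k}
&=\frac{\alpha_sC_F}{2\pi^2}\,h\,(2-z)\,\cD
&&\text{(quark of helicity $h$)}\,.\label{obsb}
\end{align}
\end{subequations}
The second is smaller by a factor of order $z$, so it is absent for a classical
eikonal current. It does not require measuring the gluon spin. In $W$ exchange on
a massless quark the current itself selects $h=-1$.

In the rest of the paper $m=0$ and the medium lies in $0<t<L$. We split off from
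$\bchi$ the part $\bPhi$ that comes from the incoming quark:
\begin{equation}
\label{Phi}
\partial_t\bPhi=(-i\Delta+\cL)\bPhi\,,\qquad
\bPhi(0^+)=\delta^2(\P-\Q)\,\bpsi(\bka+\bde)\,.
\end{equation}
The remainder describes a quark created at $t=0$. That problem is symmetric under
all reflections about the outgoing direction, so it does not contribute to $H$.
The asymmetry is therefore a pure interference between initial and final state
radiation, and we may replace $\bchi$ by $\bPhi$.

It follows that $\D$ is a linear functional of the real vector $\bpsi(\bka+\bde)$.
Its kernel does not depend on $\Q$: translating $\P$ only translates $H$, whose
integral vanishes. Covariance under rotations and reflections leaves two
structures,
\begin{equation}
\label{func}
\D=-2\int d^2\bka\,\bigl[X(\kappa)\,\tau(\bka)+\tfrac12Y(\kappa)\bigr]\,
\epsilon\,\bpsi(\bka+\bde)\,,\qquad
\tau(\bka)=\hat\bka\otimes\hat\bka-\tfrac12\,,
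\end{equation}
where $\epsilon$ is the antisymmetric matrix with $\epsilon_{12}=1$, so that
$\epsilon\bde=-\delta\,\bnu$. We need three azimuthal averages:
\begin{gather}
\langle\bpsi(\bka+\q)\rangle_{\hat q}=\bpsi(\bka)\,\Theta(\kappa-q)\,,\qquad
\langle\tau(\bka+\q)\rangle_{\hat q}
=\tau(\bka)\Bigl(1-\frac{q^2}{\kappa^2}\Bigr)\Theta(\kappa-q)\,,\nonumber\\
\langle\tau(\bka)\,\epsilon\,\bpsi(\bka+\bde)\rangle_{\hat\kappa}
=\frac{\epsilon\bde}{2\kappa^2}\,\Theta(\kappa-\delta)\,.\label{avg}
\end{gather}
To check them, represent $\bka$ by a complex number $\zeta$. Then $\bpsi$ is
$1/\zeta^*$, $\epsilon$ multiplies by $-i$, and $\tau$ maps a vector $\eta$ to
$\zeta\eta^*/2\zeta^*$. Each average is one term of a geometric series.
Equation~(\ref{func}) becomes
\begin{equation}
\label{XY}
\cD=\pi\delta\left[\int_{\delta^2}^\infty\frac{d\kappa^2}{\kappa^2}\,X(\kappa)
+\frac1{\delta^2}\int_0^{\delta^2}d\kappa^2\,Y(\kappa)\right]\,.
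\end{equation}
At any opacity, two functions that do not depend on the scattering angle thus
determine the asymmetry at all angles. $X$ accounts for gluons that leave the hard
vertex outside the cone $\kappa=\delta$ around the outgoing quark, and $Y$ for
those inside.

\subsection{Dilute limit}

Broadening preserves the first moment of $H$. At first order Eq.~(\ref{kinH})
therefore gives
\[
\partial_t\D=-2\int d^2\bka\,\sin(\Delta t)\,G(\bka)\,\epsilon\,\bpsi(\bka+\bde)\,,
\]
where
\[
G=\int_q\Bigl\{(\bka+\q)\otimes\bigl[\bpsi(\bka)-\tfrac12\bpsi(\bka+\q)
-\tfrac12\bpsi(\bka+\bar z\q)\bigr]
+(c-\tfrac12)\,\bka\otimes\bigl[\bpsi(\bka)-\bpsi(\bka-z\q)\bigr]\Bigr\}
\]
and $\bar z=1-z$. In the term with $\bpsi(\bka+\bar z\q)$ we write
$\bka+\q=[(\bka+\bar z\q)-z\bka]/\bar z$. The averages (\ref{avg}) then give
$G=g_X\tau-\frac12g_Y$, with
\begin{align}
g_Y&=\int_q\Bigl[\frac z{2\bar z}\,\Theta(\bar zq-\kappa)
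+\frac1{2N_c^2}\,\Theta(zq-\kappa)\Bigr]\,,\nonumber\\
g_X&=\int_q\Bigl[\frac12\min\Bigl(1,\frac{q^2}{\kappa^2}\Bigr)
+\frac1{2\bar z}\min\Bigl(1,\frac{\bar z^2q^2}{\kappa^2}\Bigr)\Bigr]-g_Y\,.
\label{gXY}
\end{align}
Comparing with Eq.~(\ref{func}),
\begin{equation}
\label{XY1}
X^{(1)}=\int_0^Ldt\,g_X\sin\frac{\kappa^2t}{2\mu}\,,\qquad
Y^{(1)}=-\int_0^Ldt\,g_Y\sin\frac{\kappa^2t}{2\mu}\,.
\end{equation}
Both $g_X$ and $g_Y$ are non-negative, as one sees by comparing the integrands in
Eq.~(\ref{gXY}) at fixed $q$. In a uniform medium the sine integrates to
$(2\mu/\kappa^2)[1-\cos(\kappa^2L/2\mu)]$. Hence $X^{(1)}\ge0\ge Y^{(1)}$ for every
potential.

Since $Y^{(1)}=O(\kappa^2)$ near the origin, $\cD$ is positive at small $\delta$.
For a screened Coulomb potential, $X^{(1)}=O(\kappa^{-4}\ln\kappa)$ and
$Y^{(1)}=O(\kappa^{-4})$ at large $\kappa$. The first term of Eq.~(\ref{XY}) then
falls as $\delta^{-3}\ln\delta$, while the second is negative and falls only as
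$1/\delta$. So for every $0<z<1$ the asymmetry changes sign as $|\Q|$ grows.

\subsection{Soft limit}

For $z\to0$ the momentum $\P$ decouples and $\cL$ acts as $\cB$ on $\bka$. To all
orders in opacity, the first moment of Eq.~(\ref{kinH}) is then
\[
\partial_t\D=2\Im\int d^2\bka\;g_X\,\tau\,\epsilon\int d^2\P\,\bPhi\,,\qquad
g_X=\int_q\min(1,q^2/\kappa^2)\,.
\]
The operator $-i\Delta+\cB$ acts on each Cartesian component separately and
preserves its azimuthal harmonics. The entries of $\tau$ are pure second
harmonics, so the kernel in Eq.~(\ref{func}) has no isotropic part:
\begin{equation}
Y=0\qquad(z\to0)\,.
\end{equation}
Thus $\cD$ obeys an exact antiangular ordering in the soft limit, for any
potential, opacity and formation time. Only gluons outside the cone at the hard
vertex contribute. The negative $1/\delta$ tail is a violation of this ordering by
the recoil of the quark.

\subsection{Multiple soft scattering limit}

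We now resum all orders at finite $z$ in the harmonic approximation (\ref{HO}),
for any bounded profile $\hat q(t)>0$ in $0<t<L$. Equation~(\ref{V3}) becomes
\begin{equation}
\label{shift}
V_3=\frac{\hat q_z}4\,(\r+\s)^2+O(\b^2)\,,\qquad \s=\frac az\,\b\,,\qquad
a=\frac{z(1-2cz)}{2(1-z+cz^2)}\,.
\end{equation}
To the order needed for a first moment, the recoil only displaces the center of
the oscillator, by an amount that does not depend on time.

Let $C$ and $S$ solve $\ddot y+\Omega^2y=0$ with $C=\dot S=1$ and $\dot C=S=0$ at
$t=0$, so that $C\dot S-\dot CS=1$. Define
\begin{equation}
T=\frac SC\,,\qquad T_\infty=\frac{\dot S(L)}{\dot C(L)}\,,\qquad
\xi=\frac{i\delta^2T}{2\mu}\,,\qquad \xi_\infty=\frac{i\delta^2T_\infty}{2\mu}\,.
\end{equation}
Every solution obeys $\partial_t\Im(y^*\dot y)=\hat q_z|y|^2/2\mu$. Taking $y=C$
and $y=S$ shows that these functions and their derivatives have no zeros at $t>0$.
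Taking $y=S-T(t_1)C$, which vanishes at $t_1$, shows that $\Im T(t_1)<0$. Hence
$\Re\xi>0$, and the Gaussian integrals below converge. The solution of
Eq.~(\ref{Phi}) is, up to $O(\b^2)$,
\begin{align}
\tilde\bPhi(\r,\b)&=e^{i\Q\cdot\b}\int d^2\r'\,\cK(\r+\s,\r'+\s)\,
e^{-i\bde\cdot\r'}\,\frac{2\pi i\,\r'}{\r'^2}\,,\label{PhiHO}\\
\cK(\r,\r')&=\frac{\mu}{2\pi iS}
\exp\Bigl[\frac{i\mu}{2S}\bigl(\dot S\r^2-2\r\cdot\r'+C\r'^2\bigr)\Bigr]\,.\nonumber
\end{align}

It is easiest to follow the first moment $\D_n$ of $n_+-n_-$. By
Eq.~(\ref{bare}), $\D_n-\D$ is a convergent integral linear in $\bPhi$. After the
medium it acquires the phase $e^{-i\Delta t}$, and so it vanishes as
$t\to\infty$. The same equation gives
\begin{equation}
\label{Dn}
\partial_t\D_n=-\frac1\mu\Re\int d^2\P\,d^2\bka\,(\bka+z\P)\,(\bka\times\bPhi)
=\frac1\mu\Re\,\nabla_{\x}\Bigl[(\nabla_{\r}\times\tilde\bPhi)(\x,z\x)\Bigr]_{\x=0}\,.
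\end{equation}
In Eq.~(\ref{PhiHO}) the gradient brings down $i\mu[\dot S(\r+\s)-\s-\r']/S$, and
$\r'$ drops out of the cross product. At $\r=\x$ and $\b=z\x$ the rest is
$i\mu[(1+a)\dot S-a]\,\x/S$. This is already linear in $\x$, so we set $\x=0$
elsewhere and use
\[
\int d^2\r'\,\cK(0,\r')\,e^{-i\bde\cdot\r'}\,\frac{2\pi i\,\r'}{\r'^2}
=\frac{2\pi\mu}{iS}\,\frac{\bde}{\delta^2}\,\bigl(1-e^{-\xi}\bigr)\,.
\]
The result is
\begin{equation}
\label{rate}
\bnu\cdot\partial_t\D_n=-\frac{2\pi\mu}\delta\,\Re R\,,\qquad
R=\frac{(1+a)\dot S-a}{S^2}\,\bigl(1-e^{-\xi}\bigr)\,.
\end{equation}

The momentum integral in Eq.~(\ref{Dn}) does not converge uniformly as $t\to0^+$.
We therefore use Eq.~(\ref{rate}) only for $t>0$ and fix the integration constant
separately. Since $\dot T=1/C^2$, we have $\partial_t[E_2(\xi)/T]=-e^{-\xi}/S^2$ and
$\partial_t(1/T)=-1/S^2$. These give
\begin{equation}
R=\dot W+(1+a)\,\Omega^2C\,E_2(\xi)\,,\qquad
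W=(1+a)\Bigl[\frac{\dot S}{T}E_2(\xi)-\frac1S\Bigr]+a\,\frac{1-E_2(\xi)}T\,.
\end{equation}
At late times $T\to T_\infty$, $1/S\to0$ and
$\dot S/T\to\dot C(L)=-\int_0^Ldt\,\Omega^2C$. At early times the expansion
$E_2(\xi)\simeq1+\xi(\ln\xi+\gamma_E-1)$ gives $\Re W\to-\pi\delta^2/4\mu$. Thus
$\Re\int_0^\infty R\,dt$ converges, and it tends to $\pi\delta^2/4\mu$ as $L\to0$.

Now cut the profile at a variable length $L>0$. Nothing at $t<L$ depends on the
cut, so $\cD+(2\pi\mu/\delta)\Re\int_0^\infty R\,dt$ is independent of $L$. Its
value follows from $L\to0$, where the medium disappears and $\cD\to0$. Therefore
\begin{equation}
\label{Dint}
\cD=\frac{\pi^2\delta}2-\frac{2\pi\mu}\delta\Re\int_0^\infty R\,dt\,,
\end{equation}
that is,
\begin{equation}
\label{DHO}
\cD=-\frac{2\pi\mu}\delta\,\Re\left\{(1+a)\int_0^Ldt\,\Omega^2C\,
\bigl[E_2(\xi)-E_2(\xi_\infty)\bigr]+a\,\frac{1-E_2(\xi_\infty)}{T_\infty}\right\}\,.
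\end{equation}

As a check, expand to first order in $\hat q$. Then $C=1$, $T=t$,
$E_2(\xi_\infty)$ is exponentially small and $\Re(1/T_\infty)=O(\hat q^2)$. Since
$(1+a)\hat q_z=(1-z/2)\hat q$, we get
\[
\cD=\pi\delta\Bigl(1-\frac z2\Bigr)\int_0^Ldt\,\hat q
\int_{\delta^2}^\infty\frac{d\kappa^2}{\kappa^4}\sin\frac{\kappa^2t}{2\mu}\,.
\]
This agrees with Eqs.~(\ref{XY})--(\ref{XY1}), which for soft kicks give
$g_X=(1-z/2)\hat q/\kappa^2$ and $g_Y=0$ at $\kappa>0$. Those equations were
derived directly from Eq.~(\ref{kinH}), with no integration constant to fix.

\subsection{Thick medium limit}

Write $R=-\dot F\,(1-e^{-\xi})$ with $F=(1+a)/S-a(1/T-1/T_\infty)$, which vanishes
at late times. We integrate Eq.~(\ref{Dint}) by parts. The boundary term at $t=0$
is imaginary, so
\[
\cD=\pi\delta\Bigl[\frac\pi2+\Im\int F\,e^{-\xi}\,dT\Bigr]\,.
\]
For a uniform medium with $|\Omega|L\to\infty$, set $\sigma=i\Omega t$, which runs
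along the ray $\arg\sigma=\pi/4$. Then $T_\infty=1/(i\Omega)$ and
$y\equiv T/T_\infty=\tanh\sigma$, and
\[
F\,dT=\Bigl[\frac{1+a}{\cosh\sigma}-a(1-y)\Bigr]\frac{dy}y\,,\qquad
\xi=(1+i)\,w\,y\,,\qquad w=\frac{\delta^2}{2\sqrt{\hat q_z\mu}}\,.
\]
The integrand is analytic for $\Re\sigma>0$ and decays exponentially, so the ray
can be rotated to the real axis. The small arc around the pole at $\sigma=0$
contributes $-i\pi/4$. We obtain
\begin{equation}
\label{thick}
\cD=\pi\delta\left\{\frac\pi4-\int_0^1\frac{dy}y
\Bigl[(1+a)\sqrt{1-y^2}-a(1-y)\Bigr]e^{-wy}\sin wy\right\}\,.
\end{equation}

For $w\ll1$ the integral is $O(w)$ and $\cD\to\pi^2\delta/4$. The two observables
(\ref{obs}) then tend to
\begin{equation}
\label{univ}
\frac{\alpha_sC_F}8\,\bigl[1+(1-z)^2\bigr]\,|\Q|\qquad\text{and}\qquad
\frac{\alpha_sC_F}8\,h\,z(2-z)\,|\Q|\,.
\end{equation}
Neither depends on $\hat q$, $L$ or $E$, and neither is suppressed by a further
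power of the coupling. Within the harmonic approximation, the medium enters only
through the phase of $\Omega$.

For $w\gg1$ we expand the square bracket in Eq.~(\ref{thick}) as
$1+ay-(1+a)y^2/2+\dots$, which gives
\begin{equation}
\label{tail}
\cD=-\pi a\,\frac{\sqrt{\hat q_z\mu}}{\delta}
+\pi(1+a)\,\frac{\hat q_z\mu}{\delta^3}+\dots
\end{equation}
Because $c<1/2$, we have $a>0$. The change of sign and the $1/\delta$ tail found in
the dilute medium therefore persist after resummation. The soft limit sets $a=0$
and keeps only the second term. Since $a\simeq z/2$ at small $z$, it gives the
wrong sign and the wrong power once $z\,\delta^2\gg\sqrt{\hat q\omega}$, however
small $z$ is.

\section{Conclusion}
\label{sec:concl}

We have derived the gluon spectrum of a quark that undergoes a color singlet hard
scattering in a QCD medium, with the exact dependence on momentum fraction, mass,
helicity, $N_c$ and opacity. It takes the form of a Boltzmann equation with one
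interference term. The spectrum of \cite{source} is its dilute, soft and
unpolarized limit. Its integral over transverse momentum, Eq.~(\ref{dIdz}), joins
the BDMPS-Z and fully coherent regimes at any $z$.

The interference between initial and final state radiation also produces an
asymmetry about the scattering plane, which vanishes in the coherent and
incoherent limits. Its first moment has three main properties: (i) it obeys exact
antiangular ordering for soft gluons, (ii) in a thick medium with multiple soft
scatterings it reaches the medium independent values (\ref{univ}) at small
deflection, and (iii) at large deflection the recoil of the quark reverses its
sign and changes its power law.

These statements hold for one gluon emission in the Gaussian medium
(\ref{noise}), with the final quark unobserved and the hard vertex at a fixed
light-cone time. The explicit formulas for the asymmetry assume a massless quark
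and matter behind the vertex. We have not treated colored exchanges at finite $z$,
further emissions or hadronization. A prediction for polarized or charged current
scattering on nuclei would need the last two, as well as the one-loop asymmetry
that is already present in vacuum \cite{Todd}.

\end{document}
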